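\documentclass[aps,nofootinbib,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ket#1{\mathinner{|{#1}\rangle}}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{On the detection of the discreteness of time with a balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Christodoulou and Rovelli have suggested that, if differences of proper time come in multiples of the Planck time, steps could appear in the interference of bodies of nearly Planckian mass. We consider general rules, deterministic or random, that assign discrete values to the gravitational time dilation between two paths. We show that: (i) a staircase rule gives negative probabilities; (ii) every consistent rule makes the \emph{weight} of a body of mass $m\ll m_{Pl}$ wrong with probability at least $m^2/12m_{Pl}^2$ to leading order, and the constant is sharp; (iii) against the least visible rule, weighing is optimal among all quantum experiments. No spatial superposition has to be prepared. If the rule has a finite memory, one levitated particle is enough. Under the assumptions we state, the reported stability of a levitated micromagnet excludes a Planckian quantum of time for memories shorter than a quarter of a second, and reaches $5\times10^{-6}$ Planck times for Poissonian ticks.
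\end{abstract}

\maketitle

\section{Introduction}

Christodoulou and Rovelli \cite{CR} have observed that the Bose-Marletto-Vedral (BMV) experiment \cite{Bose,MV} is sensitive to extremely short intervals of proper time. A body of mass $m$ converts a difference $\delta\tau$ between two branches into a phase $(m/m_{Pl})(\delta\tau/t_{Pl})$, with $m_{Pl}\simeq22\,\mu$g the Planck mass and $t_{Pl}$ the Planck time. They argued that, if $\delta\tau$ is an integer multiple of $t_{Pl}$, the entanglement entropy develops steps, which become resolvable as $m$ gets close to $m_{Pl}$.

The most developed form of the idea that we know of is due to Christodoulou, Di Biagio and Martin-Dussaud \cite{CDM}. They put a single body in superposition and round $\delta\tau/t_{Pl}$ down to an integer. Their design calls for $10^8$ runs with a mass of $3\times10^{-10}$\,kg split by $100$\,nm, and for a gravitational isolation that may be available only in space. We are not aware of any experimental limit on the hypothesis. In a different model, with an oscillating fundamental clock, atomic clocks bound the period by $10^{-33}$\,s \cite{WMB}.

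Here we show that the hypothesis can be tested without an interferometer, and without choosing a way of rounding. The reason is that a rule for the coherence between two branches must also give positive probabilities when there are many. This requirement forbids the staircase. It also forces the body to move as an ordinary body with a \emph{random} gravitational mass $M$, and discreteness prevents $M$ from being concentrated at $m$. Our main result is the inequality
\be
\Big\langle \sinc^2\frac{M-m}{2m_{Pl}}\Big\rangle\ \le\ \sinc^2\frac{m}{2m_{Pl}},
\label{main0}
\ee
where $\sinc y=\sin y/y$. It holds for $m\le\frac\pi2 m_{Pl}$ whenever the rounding shifts the phase by at most a quarter of a fringe, and for every consistent rule to leading order in $m/m_{Pl}$. Equality is attained by a regular lattice of times.

It follows that a fraction of at least about $m^2/12m_{Pl}^2$ of small bodies must have a grossly wrong weight. With the mass considered in \cite{CDM}, it is enough to weigh $2\times10^5$ grains to ten percent. With grains of $5.6\,\mu$g, fewer than six hundred suffice. We prove that no experiment on the same bodies, whatever superpositions or entanglement it uses, can guarantee a smaller error than an accurate balance. If the rounding is renewed in the course of time, the same body can be weighed again and again, and an existing levitation experiment \cite{Vinante} is then already sensitive below the Planck time.

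Several ingredients come from elsewhere. Mass has long been regarded as conjugate to proper time \cite{Greenberger,KM}. The link between spatial decoherence and random forces \cite{Donadi} underlies mechanical tests of collapse models and of classical gravity \cite{Vinante2,Janse}. Poissonian time steps were studied by Milburn \cite{Milburn}. The $\sinc^2$ weights of the lattice are those of a quantised phase grating \cite{GS}, and our use of discreteness extends Yamada's bound on the variance of an integer \cite{Yamada}. What we add is the consistency condition on discrete time, the sharp inequality, the optimal test and the experimental limits.

These results concern the hypothesis of \cite{CR,CDM}, read as a law valid for any pair of paths. We do not derive that hypothesis from a theory of quantum gravity. The ways in which it could be weakened are considered in the Discussion.

\section{Three branches}

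Let us leave the quantum of time $\tau_0$ free, and write
\be
m_0=\frac{\hbar}{c^2\tau_0},\qquad \alpha=\frac{m}{m_0},
\ee
so that $m_0=m_{Pl}$ if $\tau_0=t_{Pl}$. To a path $\vec r(t)$ in a Newtonian potential $\Phi$ we associate its classical time dilation in units of $\tau_0$,
\be
x[\vec r\,]=\frac1{c^2\tau_0}\int\Phi(\vec r(t))\,dt.
\label{x}
\ee
If time is continuous, gravity multiplies the coherence between two branches by $e^{-i\alpha x}$, where $x$ is the difference of their time dilations.

By a \emph{rule} we mean a replacement of $x$ by a real random variable $N_x$, so that $\delta\tau=N_x\tau_0$. The distribution of $N_x$ depends (measurably) on $x$ alone, and in particular not on the mass. We assume that it has a finite mean, that $N_{-x}$ is distributed as $-N_x$, that $N_0=0$, and that $N_x\to0$ in probability as $x\to0$. The rule is \emph{discrete} if
\be
N_x=0\quad\text{or}\quad|N_x|\ge1 .
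\label{gap}
\ee
This asks only for a minimal time. It includes the integer values of \cite{CR} and the choice $N_x=\lfloor x\rfloor$, $x\ge0$, of \cite{CDM}.

The coherence between two branches is now multiplied by
\be
\chi(x)=\av{e^{-i\alpha N_x}}.
\ee
This also determines the evolution of any number of branches. Indeed the evolution of the density matrix is linear, and every density matrix is a linear combination of two-branch states. Hence $\rho_{jk}\to\chi(x_j-x_k)\rho_{jk}$. Applied to a uniform superposition, this gives non-negative probabilities only if
\be
\sum_{j,k}\bar\psi_j\,\chi(x_j-x_k)\,\psi_k\ge0
\label{pos}
\ee
for all real $x_j$ and complex $\psi_j$. We call a rule \emph{consistent} if \eqref{pos} holds for all masses up to the one considered.

Take three branches with time dilations $x+y$, $y$ and $0$. Prepare their uniform superposition, let gravity act, and project on $(\ket1+\zeta^{\pm1}\ket2+\zeta^{\pm2}\ket3)/\sqrt3$, where $\zeta=e^{2\pi i/3}$. The two probabilities are
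\be
P_\pm=\frac13+\frac29\,{\rm Re}\big[\zeta^{\pm1}\big(\chi(x)+\chi(y)\big)+\zeta^{\pm2}\chi(x+y)\big].
\ee
For the staircase with $x=y=0.6$ we have $\chi(x)=\chi(y)=1$ and $\chi(x+y)=e^{-i\alpha}$, so that
\be
P_+=\frac{1-\cos\alpha-\sqrt3\sin\alpha}{9}.
\ee
This is negative for all $0<\alpha<2\pi/3$. At the value $\alpha=0.1$ plotted in \cite{CR} it is $-0.019$.

For a general rule put $a(x)=\av{N_x}$. Then $\chi(x)=1-i\alpha a(x)+o(\alpha)$ as $\alpha\to0$, and
\be
P_\pm=\pm\frac{\sqrt3}{9}\,\alpha\,\big[a(x)+a(y)-a(x+y)\big]+o(\alpha).
\ee
Both can be non-negative only if the bracket vanishes. A measurable additive function is linear. Therefore \emph{every consistent rule satisfies}
\be
\av{N_x}=\lambda x
\label{mean}
\ee
for some constant $\lambda$. The observed gravitational phase of light particles requires $\lambda=1$, although the main inequality will not need this. A deterministic rule can satisfy both \eqref{gap} and \eqref{mean} only if it vanishes identically.

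Condition \eqref{pos} says that $\chi$ is a positive definite function. It equals one at the origin and is continuous there. By Bochner's theorem \cite{Feller}, any such function is the Fourier transform of a probability measure. We can thus write
\be
\chi(x)=\int e^{-iMx/m_0}\,d\mu(M),
\label{bochner}
\ee
with $M$ a real variable with the dimensions of a mass. In particular $\chi$ is continuous everywhere. In the BMV configuration of \cite{CR}, the state of one spin has eigenvalues $\frac12\pm\frac14|1+\chi(x)|$. Its entropy is therefore continuous in $x$, and has no steps.

Consistent discrete rules do exist. The \emph{lattice rule} is $N_x=\lfloor x+u\rfloor$, with $u$ uniform in $[0,1)$. It arises if the proper time is rounded on each branch and the common offset is not controlled to within one quantum. Its $\chi$ is the linear interpolation of $e^{-i\alpha x}$ between the integers. Poisson summation puts this in the form \eqref{bochner}, with
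\be
{\rm Prob}\,(M=m+2\pi l\,m_0)=\sinc^2\!\Big(\frac\alpha2+\pi l\Big),\quad l\in\mathbb Z.
\label{lattice}
\ee
In the \emph{Poisson rule}, $N_x$ has a Poisson distribution of mean $x$ for $x\ge0$. Then
\be
\chi(x)=e^{-ix\sin\alpha-|x|(1-\cos\alpha)},
\label{poisson}
\ee
and $M/m_0$ has a Cauchy distribution with centre $\sin\alpha$ and half-width $1-\cos\alpha$.

\section{The weighing experiment}

Consider a body with non-gravitational Hamiltonian $H_0$, which may include a trap and a measuring apparatus. Its density matrix evolves by a sum over pairs of paths \cite{FV}, and the rule weights each pair by $\chi(x[\vec r\,]-x[\vec r\,'])$. By \eqref{x} and \eqref{bochner}, this weight equals
\be
\int d\mu(M)\;e^{-\frac i\hbar M\int\Phi(\vec r)dt}\;e^{\frac i\hbar M\int\Phi(\vec r\,')dt}.
\ee
For each $M$ the two sums factorise, and we obtain
\be
\rho(t)=\int d\mu(M)\,U_M\,\rho(0)\,U_M^\dagger,
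\label{mix}
\ee
where $U_M$ is the evolution generated by $H_0+M\Phi$. The identity is exact for every time slicing of the paths. It passes to the limit by the Trotter formula and dominated convergence, provided $H_0+M\Phi$ is essentially self-adjoint, as it is for free fall or a harmonic trap in a uniform field.

The body is thus indistinguishable from an ordinary one whose weight is $Mg$, with $M$ drawn from $\mu$. A balance measures $M$. Continuous time corresponds to $M=m$ with certainty, and we now ask how close to this a discrete rule can come.

Let $F$ be the concave function equal to $\cos y$ for $|y|\le\pi/2$ and to $\pi/2-|y|$ otherwise, and let $r(y)=\cos y-F(y)$. We claim that \emph{every consistent discrete rule satisfies, for $0<\alpha\le\pi/2$,}
\be
S\equiv\Big\langle\sinc^2\frac{M-m}{2m_0}\Big\rangle\le\sinc^2\frac\alpha2+R,
\label{main}
\ee
\emph{where}
\be
R=2\int_0^1(1-x)\,\big\langle r\big(\alpha(N_x-x)\big)\big\rangle\,dx .
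\ee
The remainder comes only from jumps so long that the phase starts to wrap around. It vanishes if $|N_x-x|\le\pi/2\alpha$ for $0\le x\le1$. For $\tau_0=t_{Pl}$ and the mass of \cite{CDM}, this allows rounding errors of a hundred quanta.

To prove \eqref{main}, start from the identity
\be
\sinc^2\frac k2=2\int_0^1(1-x)\cos kx\,dx .
\label{fejer}
\ee
Set $k=(M-m)/m_0$ and average over $\mu$. By \eqref{bochner} the average of $\cos kx$ is ${\rm Re}[e^{i\alpha x}\chi(x)]$, and so
\be
S=2\int_0^1(1-x)\,\av{\cos\alpha(N_x-x)}\,dx .
\label{S}
\ee
Fix $x\in[0,1]$ and put $G(y)=F(\alpha(y-x))$. Since $\alpha\le\pi/2$, we have $G(0)=\cos\alpha x$ and $G(1)=\cos\alpha(1-x)$. A concave function lies below the prolongation of any of its chords. Hence
\be
G(y)\le G(0)+y\,[G(1)-G(0)]\quad\text{for }y\notin(0,1).
\ee
By \eqref{gap} this applies to every value of $N_x$. Averaging with the help of \eqref{mean} gives
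\be
\av{G(N_x)}\le\cos\alpha x+\lambda x\,[\cos\alpha(1-x)-\cos\alpha x].
\label{chord}
\ee
Now insert $\cos=F+r$ in \eqref{S} and use \eqref{chord}. The term with $r$ gives $R$. The term $\cos\alpha x$ gives $\sinc^2(\alpha/2)$, by \eqref{fejer}. The term with $\lambda$ integrates to zero, because $x(1-x)$ is even and the bracket is odd under $x\to1-x$. This proves \eqref{main}. For the lattice rule $R=0$, and only $l=0$ in \eqref{lattice} contributes to $S$, so equality holds.

Let $p$ be the probability that $|M-m|>\epsilon m$, with $0\le\epsilon<1$. The function $\sinc^2$ is non-negative and decreases on $[0,\pi]$, so $S\ge(1-p)\sinc^2(\epsilon\alpha/2)$. When $R=0$ we conclude that
\be
1-p\le\frac{\sinc^2(\alpha/2)}{\sinc^2(\epsilon\alpha/2)}\le e^{-(1-\epsilon^2)\alpha^2/12}.
\label{p}
\ee
The last step holds because the series $-\ln\sinc y=y^2/6+\dots$ has non-negative coefficients.

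For small masses no condition on the jumps is needed. By \eqref{S},
\be
\lim_{\alpha\to0}\frac{1-S}{\alpha^2}=\int_0^1(1-x)\,\av{(N_x-x)^2}\,dx,
\ee
using dominated convergence if the right-hand side is finite and Fatou's lemma if it is not. Discreteness gives $N_x^2\ge N_x$, so $\av{(N_x-x)^2}\ge x^2+\lambda x(1-2x)$, and the integral is at least $1/12$. On the other hand $1-S\le p+\epsilon^2\alpha^2/12$. Therefore \emph{every consistent discrete rule satisfies}
\be
\liminf_{\alpha\to0}\frac p{\alpha^2}\ge\frac{1-\epsilon^2}{12}.
\label{small}
\ee

The gap \eqref{gap} can also be traded for a condition on the density of ticks. Let $N_x$ take arbitrarily small values, but suppose that
\be
\av{N_x}=x,\qquad{\rm Prob}\,(N_x=0)\ge1-x
\label{ticks}
\ee
for $0\le x\le1$. This happens when proper time is rounded down to the points of an irregular, statistically homogeneous spectrum whose spacings have mean $\tau_0$ and finite variance. In that case the mean rounding error is the same on both branches, and an interval of length $x\tau_0$ contains a point with probability at most $x$. Let $L$ be the tangent to $G$ at $y=1$. Since $G\le L$,
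\begin{align}
\av{G(N_x)}&\le L(x)+(1-x)[G(0)-L(0)]\nonumber\\
&=(1-x)G(0)+xG(1).
\end{align}
This is \eqref{chord} with $\lambda=1$, so \eqref{main} and \eqref{p} hold unchanged. The same argument with $G(y)=-(y-x)^2$ gives \eqref{small}.

Condition \eqref{ticks} also holds for the non-negative integers of \cite{CR} when $\lambda=1$, by Markov's inequality. It yields a weaker bound with no remainder at all. Keeping only the event $N_x=0$ in $1-S$, we find from \eqref{S}
\be
1-S\ge2\int_0^1(1-x)^2(1-\cos\alpha x)\,dx\ge\frac{\alpha^2}{30}-\frac{\alpha^4}{1260}.
\ee

We can now describe the test. Take $n$ bodies of mass $m$, known for instance from their size and density, and assume that the rule acts on them independently. Weigh each with an error of at most $\epsilon m/2$. Declare time discrete if some reading differs from $m$ by more than $\epsilon m/2$. If time is continuous this never happens. Under any consistent discrete rule with $R=0$, equation \eqref{p} bounds the probability of missing the effect by
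\be
P_{\rm miss}\le\left[\frac{\sinc(\alpha/2)}{\sinc(\epsilon\alpha/2)}\right]^{2n}.
\label{upper}
\ee

Conversely, consider any experiment on these $n$ bodies. It may last arbitrarily long and use superpositions, entanglement and adaptive measurements. Let $\beta$ be its probability of declaring time discrete when time is continuous. Under the lattice rule, \eqref{mix} shows that its statistics are a mixture. By \eqref{lattice}, the component in which all the bodies have $M=m$ has weight $\sinc^{2n}(\alpha/2)$, and this component is exactly the prediction of continuous time. Therefore
\be
P_{\rm miss}\ge(1-\beta)\,\sinc^{2n}(\alpha/2).
\label{lower}
\ee
The balance has $\beta=0$, and \eqref{upper} meets \eqref{lower} as $\epsilon\to0$. Thus \emph{among all experiments without false alarms, the smallest error that can be guaranteed against all these rules is $\sinc^{2n}(\alpha/2)$, and weighing attains it in the limit of an accurate balance.}

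A crude balance loses little. With an accuracy of ten percent ($\epsilon=0.2$), we have $P_{\rm miss}<0.05$ as soon as
\be
n\ge38\,\frac{m_0^2}{m^2},
\label{n}
\ee
while the optimal coefficient for small masses is $12\ln20\simeq36$.

\section{The levitation experiment}

So far the rule has been applied once, to the whole history of a body. Suppose instead that it has a finite memory $t_c$, in the sense that it is applied independently to the time dilations accumulated in successive intervals of duration $t_c$. The weight of a pair of paths is then a product of factors $\chi$. Equation \eqref{mix} still holds, with a mass $M(t)$ that is drawn afresh from $\mu$ in each interval.

A levitated body is a balance that is read continuously. We shall use only its stability, so that no calibration of its weight is needed. Its height obeys
\be
\ddot z+\omega^2z=-g\,M(t)/m+f(t),
\label{osc}
\ee
where $f$ contains the constant supporting force and any ambient noise independent of $M$. Let $h=\pi/\omega$. Multiplying by $\sin\omega t$ and integrating from $0$ to $h$, we obtain
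\be
z(0)+z(h)=-\frac{2g}{\omega^2}\frac{\bar M}m+\xi,
\label{reading}
\ee
where $\xi$ depends only on $f$, and
\be
\bar M=\frac\omega2\int_0^hM(t)\sin\omega t\,dt=\sum_jw_jM_j .
\ee
The $M_j$ are independent draws from $\mu$. The weights add up to one, and $0\le w_j\le b\equiv\min(1,\omega t_c/2)$.

A record of duration $T$ contains $n=\lfloor T/(t_c+h)\rfloor$ such half periods separated by gaps $t_c$, and their values of $\bar M$ are independent. Suppose that $z$ stays in some interval of length $2A$. Then successive readings \eqref{reading} differ by at most $4A$. Given the noise and the earlier readings, each $\bar M$ after the first must therefore fall in an interval of half-width $\epsilon m$, where now
\be
\epsilon=2A\omega^2/g .
\ee
Let $Q$ be the largest probability that $\bar M$ has of falling in any interval of this size. The probability of such a quiet record satisfies
\be
P_{\rm quiet}\le Q^{\,n-1}.
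\label{quiet}
\ee

For the Poisson rule, \eqref{poisson} shows that $\bar M$ has the same Cauchy distribution as $M$. Hence
\be
1-Q=\frac2\pi\arctan\frac{1-\cos\alpha}{\epsilon\alpha}\simeq\frac\alpha{\pi\epsilon},
\label{Qp}
\ee
where the last form holds for $\alpha\ll\epsilon$.

For a general discrete rule we take $\lambda=1$ and, as in \cite{CR,CDM}, $N_x\ge0$ for $x\ge0$. We also assume that, for $0\le x\le1$, at least a fraction $\theta$ of the mean of $N_x$ comes from values not exceeding $\pi/\alpha$. Let $N_x'$ be an independent copy of $N_x$. For $\alpha\le\pi/2$ and $0\le x\le1$,
\begin{align}
1-|\chi(x)|^2&=\av{1-\cos\alpha(N_x-N_x')}\nonumber\\
&\ge2\,{\rm Prob}\,(N_x=0)\,\av{1-\cos\alpha N_x}\nonumber\\
&\ge2(1-x)\,\theta x\,(1-\cos\alpha).
\label{modulus}
\end{align}
In the last line we used Markov's inequality, and $1-\cos\alpha N\ge N(1-\cos\alpha)$ for $1\le N\le\pi/\alpha$. The latter holds because $(1-\cos y)/y$ increases up to the value $2/\pi$ at $y=\pi/2$, and is at least $2/\pi$ on $[\pi/2,\pi]$.

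The characteristic function of $\bar M/m_0$ is $\prod_j\chi(w_jv)$. For $0\le v\le1/b$, equation \eqref{modulus} bounds its modulus by $e^{-E}$, with
\be
E=\theta\,(1-\cos\alpha)\,v\,(1-bv).
\ee
For any centre $M_c$, the function $1+\cos[v(\bar M-M_c)/m_0]$ is non-negative and has mean at most $1+e^{-E}$. If $v\epsilon\alpha<\pi$, it is at least $1+\cos v\epsilon\alpha$ when $|\bar M-M_c|\le\epsilon m$. Therefore
\be
Q\le\frac{1+e^{-E}}{1+\cos v\epsilon\alpha}.
\label{Q}
\ee
With the choice $v=\theta/[2(\theta b+\epsilon^2)]$, the right-hand side is $1-\theta^2\alpha^2/[16(\theta b+\epsilon^2)]$ to leading order. The bound \eqref{quiet} then falls to $0.05$ at
\be
\alpha^2\simeq48\,\frac{\theta b+\epsilon^2}{\theta^2}\,\frac{t_c+h}T .
\label{threshold}
\ee
For the values used below, the neglected terms are smaller than one part in $10^3$. Every larger $\alpha\le\pi/2$ is excluded as well, because increasing $\alpha$ at fixed $v\alpha$ increases $E$ and leaves the denominator of \eqref{Q} unchanged.

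Vinante {\em et al.}\,\cite{Vinante} have levitated a magnetic sphere above a superconductor. Its density is $7430$\,kg/m$^3$. Its radius is $27\pm1\,\mu$m from microscopy and $30.1\pm0.5\,\mu$m from the mode frequencies, so that $0.025\le m/m_{Pl}\le0.041$. The vertical mode has a frequency of $56.5$\,Hz, which gives $h=8.85$\,ms and $g/\omega^2=78\,\mu$m. They report a typical undriven amplitude of $0.2\,\mu$m, a decay time of $1.17\times10^4$\,s, and spectra averaged over $T=4.2\times10^4$\,s.

We have not analysed their raw data. Our empirical input is that the excursion stayed below $A=2\,\mu$m, ten times the typical amplitude, during the time $T$. This is our reading of the published figures. It is a cautious one, since a kick beyond $A$ would leave the mode ringing for hours. Within this range the anharmonic part of the levitating force, which varies as the inverse fourth power of a height of $311\,\mu$m, is about $4\times10^{-4}\,mg$ at most, and friction is smaller still. Both are covered by rounding $\epsilon$ up to $0.052$.

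We take $\theta=1/2$. For this it is enough that half of the mean comes from values of $\delta\tau$ below $75\,t_{Pl}$. Using the smallest mass in \eqref{Qp} and \eqref{threshold} gives Table~\ref{tab}. In particular, $\tau_0=t_{Pl}$ is excluded for all these rules if $t_c\le0.25$\,s. This range includes $0.1$\,s, the duration of one run in \cite{CDM}. For Poissonian ticks with a short memory the exclusion reaches $3\times10^{-49}$\,s.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccc}
memory $t_c$ & any rule with $\theta\ge1/2$ & Poisson rule\\ \hline
$0.1$\,s & $0.7$ & $6\times10^{-5}$\\
$1$\,ms & $0.09$ & $5\times10^{-6}$\\
$\le1\,\mu$s & $0.014$ & $5\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\caption{Values of $\tau_0/t_{Pl}$ between the entry and $20$ are excluded at the $95\%$ level, given the input taken from \cite{Vinante}. We stop at $20$ so that the sphere remains lighter than $m_0$.}
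\label{tab}
\end{table}

\section{Discussion}

The case left open by Table~\ref{tab} is that of a long memory. If the memory is infinite, \eqref{lower} shows that no observation of a single light body can settle the question. A sample of bodies can. For $\tau_0=t_{Pl}$, equation \eqref{n} asks for $2\times10^5$ bodies with the mass proposed in \cite{CDM}, or fewer than $600$ of the commercial $5.6\,\mu$g spheres levitated in \cite{Hofer}. The signal is large: under the lattice rule an anomalous sphere is off by a multiple of $137\,\mu$g, of either sign. Ordinary handling could discard such a sphere, so every member of the sample must be accounted for from its fabrication. For this reason we draw no limit from routine weighings.

By comparison, the interferometer of \cite{CDM} measures $\frac12+\frac12\av{\sin\alpha N_x}$ for $x\le10$. Under the lattice rule this differs from the continuous prediction only by the error of a linear interpolation, which is at most $10\alpha^3/16<2\times10^{-6}$. The statistical error of all $10^8$ runs together is $5\times10^{-5}$.

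Two possible obstacles to detection were raised in \cite{CR}. One is that a non-uniform spectrum could contain very small differences. By \eqref{ticks}, these do not hide the effect. What the balance probes is the mean spacing of the levels, at the durations involved. The other is that expectation values could be continuous although durations are discrete. Equation \eqref{mean} shows that they must be, and \eqref{main} shows that the fluctuations around them are nevertheless visible. Of course, a theory in which the phase depends on the expectation value alone gives no effect in either kind of experiment.

Three features of the hypothesis matter for our conclusions. First, as in \cite{CR,CDM}, a single proper time is assigned to the whole body. If each atom had its own, $\alpha$ would be atomic, and both the interference signal and the one studied here would be strongly suppressed. Second, again as in those papers, the quantity that is rounded is the gravitational time dilation. Rounding the kinematic time dilation too would formally make $M$ the inertial mass as well, and we have not constructed that dynamics. Third, the rule depends on $\delta\tau$ only, and so applies to paths however close. On Earth, one Planck time in a second corresponds to a height difference of $5\times10^{-28}$\,m. A theory that exempted neighbouring paths could evade the balance, at the price of a further scale. It would still have to satisfy \eqref{mean} for separated branches.

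If the hypothesis holds with these features, a Planckian quantum of time can be confirmed or ruled out with bodies of a few micrograms and with existing instruments.

\end{document}
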